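\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\def\R{\mathbb{R}}\def\E{\mathbb{E}}\def\P{\mathbb{P}}
\def\cC{\mathcal{C}}\def\cB{\mathcal{B}}
\def\htheta{\hat\theta}\def\btheta{\bar\theta}
\def\Risk{\mathrm{Risk}}\def\df{\mathrm{df}}
\def\dist{\mathrm{dist}}\def\sign{\mathrm{sign}}\def\tr{\mathrm{tr}}

\begin{document}
\title{Flows and Loose Sets: Two-Sided Risk Bounds\\ for the Fused Lasso over General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fused lasso is designed for piecewise constant signals, but its error on such signals has been understood only for special graphs, and mostly through upper bounds. We give upper and lower bounds for every connected graph, every pattern of jumps and every tuning parameter. They match up to logarithmic factors in the bound and in the noise level. The risk, in the worst case over the sizes of the jumps, is the value of a deterministic problem: choose a flow that saturates the jump edges, pay its squared divergence, and pay one noise variance for each of a largest family of disjoint node sets that the leftover capacity cannot hold in place. A similar formula gives the degrees of freedom at every individual signal. Both come from a general result on the generalized lasso: for any design and any penalty matrix, the random dual solution can be replaced by an affine function of the noise. As consequences, we refute a conjecture of Padilla, Sharpnack, Scott and Tibshirani, prove a corrected form of it on every graph, and show that oracle inequalities based on weighted compatibility are tight for the lasso under every design.
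\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected simple graph with $n\ge2$ nodes and $m$ edges. We observe
\begin{equation}\label{eq:model}
y=\theta_0+\sigma Z\in\R^n ,
\end{equation}
one value per node. Orient the edges arbitrarily and let $(\nabla\theta)_e=\theta_{e^+}-\theta_{e^-}$. The fused lasso, or total variation denoiser \cite{rof,tib}, is
\begin{equation}\label{eq:fl}
\htheta=\mathop{\mathrm{argmin}}_{\theta\in\R^n}\ \tfrac12\|y-\theta\|_2^2+\lambda\|\nabla\theta\|_1 .
\end{equation}

Padilla et al.\ \cite{dfs} proved that on any connected graph its mean squared error (MSE) is of order at most $t^{2/3}n^{-2/3}$ when $\|\nabla\theta_0\|_1\le t$. This is a worst case over a large class. The reason to use \eqref{eq:fl} is that it should do much better when $\theta_0$ has few constant pieces, and they left this question open. Their Table 1 lists the rate for signals with few jumps as unknown. Their Section 6.3 conjectures that for $k$ pieces, each with at least $W_n$ nodes, a suitable $\lambda$ gives
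\begin{equation}\label{eq:conj}
\frac1n\|\htheta-\theta_0\|_2^2=O_\P\Big(\frac kn\big(\mathrm{polylog}\,n+n/W_n\big)\Big).
\end{equation}
We determine the true rate for each graph and each pattern of jumps.

\subsection{Summary of results}

A \emph{flow} is a vector $u\in\R^m$ with $\|u\|_\infty\le\lambda$. It leaves \emph{slack} $\lambda-|u_e|$ on edge $e$. The noise summed over a set $B$ has size about $\sigma\sqrt{|B|}$, so we call a nonempty $B\subseteq V$ \emph{$\kappa$-loose} for $u$ if
\begin{equation}\label{eq:loose}
\sum_{e\in\partial B}(\lambda-|u_e|)\le\kappa\sigma\sqrt{|B|},
\end{equation}
where $\partial B$ is the set of edges with exactly one end in $B$. Let $N_\kappa(u)\ge1$ be the largest number of pairwise disjoint $\kappa$-loose sets.

\begin{enumerate}
\item For every $G$, $\theta_0$ and $\lambda$, the largest risk over signals having the jump pattern of $\theta_0$ is governed by
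\begin{equation}\label{eq:phistar}
\Phi^*_\kappa=\inf\big\{\|\nabla^\top u\|_2^2+\sigma^2N_\kappa(u):\ u\text{ a flow},\ u_e=\lambda\,\sign(\nabla\theta_0)_e\text{ when }(\nabla\theta_0)_e\neq0\big\}.
\end{equation}
The lower bound takes $\kappa\asymp\log^{-1/2}n$. The upper bound takes $\kappa\asymp\log^{3/2}n$ and has one more factor $\log n$. Under optimal tuning, both bounds hold with $\kappa=1$ up to powers of $\log n$ (Theorem \ref{thm:graph}).

\item At every individual signal, the degrees of freedom are governed in the same way by
\begin{equation}\label{eq:phi}
\Phi_\kappa=\inf\big\{\|\theta_0-\nabla^\top u\|_2^2-\|\btheta\|_2^2+\sigma^2N_\kappa(u):\ u\text{ a flow}\big\},
\end{equation}
where $\btheta$ solves \eqref{eq:fl} with $y=\theta_0$.

\item Both statements have analogues for the generalized lasso with any design and any penalty matrix, in terms of a second-order cone program (Theorem \ref{thm:general}). This covers, for example, trend filtering of any order on any graph.

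\item Conjecture \eqref{eq:conj} is false. For two equal halves of a $d$-dimensional grid, the best rate is $n^{-3/4}$ if $d=2$ and $n^{-2/d}$ if $d\ge3$, up to logarithms (Theorem \ref{thm:grid}). A version that counts jumps instead of pieces holds on every graph (Theorem \ref{thm:bd}).

\item For the lasso, the known upper bounds based on weighted compatibility have a converse under every design (Theorem \ref{thm:lasso}).
\end{enumerate}

One limitation should be stated at once. When the sizes of the jumps are fixed, we determine the sum of the risk and $\sigma^2$ times the degrees of freedom, but not the risk alone. Bounds such as \eqref{eq:conj} do not depend on the sizes of the jumps, so item 1 decides them.

\subsection{Assumptions and notation}

We assume that $\sigma,\lambda>0$ and that, for some $K\ge1$,
\begin{equation}\label{eq:noise}
\E Z=0,\qquad \E ZZ^\top=I,\qquad \P\big(|a^\top Z|>t\big)\le2e^{-t^2/(2K^2)}\quad\text{for all }\|a\|_2=1,\ t\ge0 .
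\end{equation}
Independence is not needed. Standard Gaussian noise has $K=1$. The letters $c,C$ denote positive constants that depend only on $K$, unless stated otherwise. We write $A_e$ for row $e$ of a matrix $A$, $1_B$ for the indicator of $B$, and $x(B)=\sum_{i\in B}x_i$.

The risk (which is $n$ times the expected MSE) and the degrees of freedom are
\[
\Risk(\theta_0)=\E\|\htheta-\theta_0\|_2^2,\qquad
\df=\sigma^{-2}\sum_i\mathrm{Cov}(\htheta_i,y_i)=\sigma^{-1}\E\langle Z,\htheta\rangle .
\]
Under Gaussian noise, $\df$ is the expected number of constant pieces of $\htheta$ \cite{tt}. The worst-case risk over jump sizes is
\[
\Risk^*=\sup\{\Risk(\theta):\sign(\nabla\theta)=\sign(\nabla\theta_0)\}.
\]
The classes of signals with at most $s$ jumps, or at most $k$ pieces, are unions of such sign patterns. The maximal risk over either class is therefore a maximum of values $\Risk^*$.

\subsection{Related work}

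\paragraph{Upper bounds.}
Bounds for general graphs appear in \cite{wang,hr,dfs}. Faster rates for signals with few jumps are known for chains \cite{dhl,lin,gunt}, some trees \cite{ovt} and grids \cite{hr,cg}. The closest work to our upper bounds is that of Dalalyan, Hebiri and Lederer \cite{dhl} and Ortelli and van de Geer \cite{ov}. They project out part of the noise and control the rest with a weighted compatibility constant, or dually with an ``interpolating vector''. Our flow $u$ plays the role of that vector. The main new point here is the converse: the best argument of this kind always gives the right answer.

\paragraph{Lower bounds and exact formulas.}
Fan and Guan \cite{fg} prove lower bounds on the chain. Chatterjee and Goswami \cite{cg} found the rate $n^{-3/4}$ for a two-piece image under the constrained form of \eqref{eq:fl}, which already points against \eqref{eq:conj}. For the lasso, van de Geer \cite{vdg} obtains tight bounds when the bias dominates the noise, and Bellec \cite{bellec} gives general lower bounds through the large signal bias and the noise barrier. Oymak and Hassibi \cite{oh} express $\Risk^*$ as the expected squared distance from the noise to a subdifferential. We use this identity, and our task is to evaluate that expectation. Recent work gives pointwise formulas for the solution on graphs \cite{chgh}, studies error and risk in two dimensions \cite{zhang}, and finds signal-specific rates for particular constraint sets \cite{shang}. We know of no earlier two-sided evaluation for arbitrary graphs or designs.

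\paragraph{Techniques.}
Replacing a random vector by a linear function of the noise, at a logarithmic cost, is the idea behind $K$-convexity \cite{pisier}, and affine decision rules are standard in robust optimization \cite{bental}. The random clustering in Lemma \ref{lem:loose} is that of \cite{ckr,frt}. Its use on the dual of a routing problem follows R\"acke \cite{racke}, and the conclusion resembles a higher-order Cheeger inequality \cite{lot}.

\subsection{Outline}

Section \ref{sec:general} treats the generalized lasso. Section \ref{sec:graph} turns that result into a statement about loose sets. Sections \ref{sec:pc} and \ref{sec:lasso} treat piecewise constant signals and the lasso, with proofs in the appendix. Section \ref{sec:disc} discusses extensions and open questions.

\section{Affine certificates for the generalized lasso}\label{sec:general}

In this section $X\in\R^{n\times p}$ and $D\in\R^{m\times p}$ are arbitrary, and
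\[
\htheta=X\hat\beta,\qquad \hat\beta\in\mathop{\mathrm{argmin}}_{\beta\in\R^p}\ \tfrac12\|y-X\beta\|_2^2+\lambda\|D\beta\|_1 .
\]
As before, $\btheta$ is the fit at $y=\theta_0$. The fused lasso is the case $X=I$, $D=\nabla$.

\subsection{Duality}

We need the usual duality for matrix-valued data.

\begin{lemma}\label{lem:dual}
Let $\nu$ be a norm on $\R^q$ with dual norm $\nu^*$, and let $Y\in\R^{n\times q}$. Then
\[
\max_{B}\Big\{2\langle Y,XB\rangle-\|XB\|_F^2-2\lambda\sum_e\nu(D_eB)\Big\}
=\min\big\{\|Y-M\|_F^2:X^\top M=D^\top U,\ \max_e\nu^*(U_e)\le\lambda\big\}.
\]
Both optima are attained, and optimizers satisfy $XB=Y-M$.
\end{lemma}

\begin{proof}
For any $B$ and feasible $(M,U)$ we have $\lambda\sum_e\nu(D_eB)\ge\langle U,DB\rangle=\langle M,XB\rangle$. So the left objective is at most $2\langle Y-M,XB\rangle-\|XB\|_F^2\le\|Y-M\|_F^2$, and the last step is tight only if $XB=Y-M$. The left objective tends to $-\infty$ as $(XB,DB)$ grows, so it has a maximizer $B$. Stationarity gives $U_e\in\lambda\,\partial\nu(D_eB)$ with $X^\top(Y-XB)=D^\top U$. For $M=Y-XB$, both steps are then tight.
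\end{proof}

Let $\cC=\{r:X^\top r=D^\top u\text{ for some }\|u\|_\infty\le\lambda\}$, a polyhedron. The case $q=1$ shows that $y-\htheta$ is the projection of $y$ onto $\cC$, and that
\begin{equation}\label{eq:F}
F(y):=\dist^2(y,\cC)=\|\htheta\|_2^2=\max_\beta\big\{2\langle y,X\beta\rangle-\|X\beta\|_2^2-2\lambda\|D\beta\|_1\big\}.
\end{equation}
The function $F$ is convex, with gradient $2\htheta$.

\subsection{A deterministic equivalent}

Now apply Lemma \ref{lem:dual} to the noiseless data $Y=(\theta_0,\sigma I)$, in which each observation has its own orthogonal noise direction. For $\kappa>0$ take $\nu(a,x)=\max\{|a|,\|x\|_2/\kappa\}$ on $\R\times\R^n$. The common optimal value is
\begin{align}
Q_\kappa&=\min\ \|\theta_0-r\|_2^2+\|\sigma I-M\|_F^2\label{eq:Qmin}\\
&=\max_{\beta,B}\ 2\langle\theta_0,X\beta\rangle-\|X\beta\|_2^2+2\sigma\,\tr(XB)-\|XB\|_F^2-2\lambda\sum_e\max\Big\{|D_e\beta|,\frac{\|D_eB\|_2}\kappa\Big\},\label{eq:Qmax}
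\end{align}
where the minimum is over $r\in\R^n$, $M\in\R^{n\times n}$, $u\in\R^m$, $U\in\R^{m\times n}$ such that
\begin{equation}\label{eq:feas}
X^\top r=D^\top u,\qquad X^\top M=D^\top U,\qquad |u_e|+\kappa\|U_e\|_2\le\lambda\quad\text{for all }e .
\end{equation}
These constraints say that the affine function $u+UZ$ is dual feasible with a margin of $\kappa$ standard deviations. Replacing $(M,U)$ by zero preserves them, so optimizers satisfy
\begin{equation}\label{eq:size}
\|XB\|_F=\|\sigma I-M\|_F\le\sigma\sqrt n .
\end{equation}
The next lemma is the key step of the paper. Its leading constants equal one, which later allows us to subtract $F(\theta_0)$ from all sides.

\begin{lemma}\label{lem:key}
Assume \eqref{eq:model} and \eqref{eq:noise}, and let $L=10K\sqrt{\log(2Kmn)}$. For all $X,D,\theta_0,\lambda$,
\[
Q_{1/L}-\sigma^2/n^2\ \le\ \E F(y)\ \le\ Q_L+\sigma^2/n^2 .
\]
\end{lemma}

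\begin{proof}
\emph{Truncation.} Given $a_1,\dots,a_m\in\R^n$, let $A$ be the event that $|a_e^\top Z|\le L\|a_e\|_2/2$ for all $e$, and set $\xi=Z1_A-\E(Z1_A)$. Then
\begin{equation}\label{eq:xi}
\E\xi=0,\qquad \E\xi\xi^\top\preceq I,\qquad |a_e^\top\xi|\le L\|a_e\|_2,\qquad \omega^2:=\E\|Z-\xi\|_2^2\le n^{-5}/9 .
\end{equation}
Only the last claim needs an argument. The vector $Z-\xi$ is $Z1_{A^c}$ minus its mean. By \eqref{eq:noise}, $\E Z_i^4\le16K^4$ and $\P(A^c)\le2m(2Kmn)^{-25/2}$. Cauchy--Schwarz gives $\omega^2\le4K^2n\,\P(A^c)^{1/2}\le n^{-5}/9$.

\emph{Upper bound.} Take an optimizer of \eqref{eq:Qmin} with $\kappa=L$, and let $a_e=U_e^\top$. Then $\|u+U\xi\|_\infty\le\lambda$, so $r+M\xi\in\cC$. Hence
\[
\E F(y)\le\|\theta_0-r\|_2^2+\E\|(\sigma I-M)\xi+\sigma(Z-\xi)\|_2^2
\le\|\theta_0-r\|_2^2+\big(\|\sigma I-M\|_F+\sigma\omega\big)^2 .
\]
By \eqref{eq:size}, this is at most $Q_L+3\sigma^2\sqrt n\,\omega\le Q_L+\sigma^2/n^2$.

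\emph{Lower bound.} Take an optimizer of \eqref{eq:Qmax} with $\kappa=1/L$, let $a_e=(D_eB)^\top$, and insert $\beta+B\xi$ into the maximum in \eqref{eq:F}. By \eqref{eq:xi},
\begin{align*}
\E\langle y,X\beta+XB\xi\rangle&\ge\langle\theta_0,X\beta\rangle+\sigma\,\tr(XB)-\sigma\omega\|XB\|_F,\\
\E\|X\beta+XB\xi\|_2^2&\le\|X\beta\|_2^2+\|XB\|_F^2 .
\end{align*}
If $\eta$ has mean zero and $|\eta|\le b$, then convexity gives $\E|a+\eta|\le\frac12(|a+b|+|a-b|)=\max\{|a|,b\}$. Therefore
\[
\E|D_e\beta+D_eB\xi|\le\max\{|D_e\beta|,\,L\|D_eB\|_2\}.
\]
Adding these bounds and using \eqref{eq:size}, we get $\E F(y)\ge Q_{1/L}-2\sigma^2\sqrt n\,\omega\ge Q_{1/L}-\sigma^2/n^2$.
\end{proof}

\begin{example}
Let $X=D=I$, $\theta_0=0$ and $\lambda=\sigma\sqrt{\log n}$, with Gaussian noise. Then $Q_\kappa=n(\sigma-\lambda/\kappa)_+^2$ vanishes for $\kappa\le\sqrt{\log n}$, while $\E F(y)=\sigma^2n^{1/2-o(1)}$. So the order of $L$ in the upper bound cannot be reduced.
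\end{example}

\subsection{Degrees of freedom and risk}

\paragraph{Degrees of freedom.}
Compare $F(y)$ with $F(\theta_0)$ and with $F(\theta_0+2\sigma Z)$, using the tangent plane at $y$. Since $\E F(y)\ge F(\theta_0)=\|\btheta\|_2^2$, this gives
\begin{equation}\label{eq:df}
\E F(y)-\|\btheta\|_2^2\ \le\ 2\sigma^2\df\ \le\ \E F(\theta_0+2\sigma Z)-\|\btheta\|_2^2 .
\end{equation}
Set $P_\kappa=Q_\kappa-\|\btheta\|_2^2$. Every feasible $r$ lies in $\cC$, so $\|\theta_0-r\|_2^2\ge\|\btheta\|_2^2$. Doubling $(M,U)$ therefore shows that $P_L$ at noise level $2\sigma$ is at most $4P_{2L}$ at noise level $\sigma$. Thus Lemma \ref{lem:key} bounds both sides of \eqref{eq:df}.

Also, $y\mapsto\htheta$ is the identity minus a projection, so $\|\htheta-\btheta\|_2^2\le\langle\htheta-\btheta,\sigma Z\rangle$. Hence $\E\|\htheta-\btheta\|_2^2\le\sigma^2\df$, and by the triangle inequality
\begin{equation}\label{eq:cp}
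\tfrac13\big(\|\btheta-\theta_0\|_2^2+\sigma^2\df\big)\le\Risk(\theta_0)+\sigma^2\df\le3\big(\|\btheta-\theta_0\|_2^2+\sigma^2\df\big).
\end{equation}

\paragraph{Worst-case risk.}
Suppose that $\theta_0=X\beta_0$. Among all such $\beta_0$, choose one that minimizes $\|D\beta_0\|_1$; when $X=I$ there is no choice to make. Let $J$ be the support of $D\beta_0$, and let $\Risk^*$ be the supremum of $\Risk(X\beta)$ over $\beta$ with $\sign(D\beta)=\sign(D\beta_0)$.

Let $\cC_0$ be the set obtained by adding the constraint
\begin{equation}\label{eq:sat}
u_J=\lambda\,\sign(D_J\beta_0)
\end{equation}
to the definition of $\cC$. It is nonempty, by the optimality conditions for $\beta_0$. Let $Q_\kappa^*$ be the minimum of $\|r\|_2^2+\|\sigma I-M\|_F^2$ under \eqref{eq:feas} and \eqref{eq:sat}.

Put $h=\lambda\|D\beta_0\|_1$ and $g(r)=h-\langle r,\theta_0\rangle$. On $\cC$ we have $g\ge0$, with equality exactly when \eqref{eq:sat} holds. If the mean is $b\theta_0$ with $b>0$, the residual $r_b$ attains
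\[
\psi_b=\min_{r\in\cC}\big\{\|\sigma Z-r\|_2^2+2b\,g(r)\big\},
\]
and the estimation error is $\sigma Z-r_b$. Thus $\|\sigma Z-r_b\|_2^2\le\psi_b\le\dist^2(\sigma Z,\cC_0)$. As $b\to\infty$, $r_b$ stays bounded and $g(r_b)\to0$, so its limit points lie in $\cC_0$. Both smaller terms therefore converge to $\dist^2(\sigma Z,\cC_0)$. Since $\cC_0$ depends only on the sign pattern, dominated convergence gives the identity of \cite{oh}:
\begin{equation}\label{eq:oh}
\Risk^*=\E\,\dist^2(\sigma Z,\cC_0)=\lim_{b\to\infty}\E\psi_b .
\end{equation}

Apply Lemma \ref{lem:key} with mean $b\theta_0$, and add $2bh-b^2\|\theta_0\|_2^2$ throughout. The middle term becomes $\E\psi_b$. Each $Q_\kappa$ becomes the minimum of $\|r\|_2^2+2b\,g(r)+\|\sigma I-M\|_F^2$ under \eqref{eq:feas}, which tends to $Q_\kappa^*$ by the same compactness argument. We have proved the following.

\begin{theorem}\label{thm:general}
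Assume \eqref{eq:model} and \eqref{eq:noise}, and let $L$ be as in Lemma \ref{lem:key}. For all $X,D,\theta_0,\lambda$, the bounds \eqref{eq:cp} hold, and
\[
\tfrac12\big(P_{1/L}-\sigma^2/n^2\big)\le\sigma^2\df\le2\big(P_{2L}+\sigma^2/n^2\big).
\]
If $\theta_0=X\beta_0$ with $\beta_0$ chosen as above, then
\[
Q^*_{1/L}-\sigma^2/n^2\le\Risk^*\le Q^*_L+\sigma^2/n^2 .
\]
\end{theorem}

For $a\ge1$, multiplying $(r,u)$ by $a$ shows that $Q^*_{a\kappa}(a\lambda)\le a^2Q^*_\kappa(\lambda)$. So under optimal tuning the change in $\kappa$ costs only a factor:
\begin{equation}\label{eq:tuned}
L^{-2}\inf_\lambda Q_1^*-\sigma^2/n^2\ \le\ \inf_\lambda\Risk^*\ \le\ L^2\inf_\lambda Q_1^*+\sigma^2/n^2 .
\end{equation}

On a graph, the supremum defining $\Risk^*$ is not only a limit. We have $\|y-\htheta\|_\infty\le\lambda d_{\max}$, where $d_{\max}$ is the maximum degree. If all jumps exceed $2\lambda d_{\max}+2\sigma\|Z\|_\infty$, they keep their signs in $\htheta$, the residual lies in $\cC_0$, and the error equals $\dist(\sigma Z,\cC_0)$.

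\section{Analysis for general graphs}\label{sec:graph}

We return to $X=I$ and $D=\nabla$, and eliminate the matrices $M$ and $U$.

\subsection{Routing the noise}

For edge capacities $w\in[0,\infty)^E$, define
\[
H(w)=\min\big\{\|I-\nabla^\top U\|_F^2:\ \|U_e\|_2\le w_e\text{ for all }e\big\}.
\]
Let $N(w)$ be the largest number of disjoint nonempty sets $B$ with $w(\partial B)\le\sqrt{|B|}$. Note that $H(w)\ge1$, because $1_V^\top\nabla^\top=0$.

\begin{lemma}\label{lem:loose}
Let $\alpha=18(2+\log n)$. For an absolute constant $C$ and all $G$ and $w$,
\[
\tfrac14N(2w)\le H(w)\le C\log n\cdot N(w/\alpha).
\]
\end{lemma}

\begin{proof}
Let $U$ be optimal and put $W=I-\nabla^\top U$, so that $H=\|W\|_F^2$. If $w(\partial B)\le\sqrt{|B|}/2$, then
\[
\|1_B^\top W\|_2\ge\sqrt{|B|}-w(\partial B)\ge\sqrt{|B|}/2 .
\]
The vectors $1_B/\sqrt{|B|}$ are orthonormal for disjoint sets, which proves the lower bound.

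For the upper bound, first-order optimality says that $U$ maximizes $\langle\,\cdot\,,\nabla W\rangle$ over the constraint set. Hence
\begin{equation}\label{eq:trace}
\tr W=\langle W+\nabla^\top U,W\rangle=H+T,\qquad T=\sum_ew_e\|W_{e^+}-W_{e^-}\|_2 .
\end{equation}
We bound $\tr W$ by clustering the rows of $W$.

\emph{The clustering.} Add a point $o$ with $W_o=0$. Order the points with $o$ first, followed by $V$ in uniformly random order. Independently, draw $\tau$ uniformly from $[0,1]$, and set $\rho_j=2^{j+\tau}$ for $j\in\mathbb Z$. Let $\pi_j(v)$ be the first point $z$ with $\|W_v-W_z\|_2\le\rho_j$. Two nodes belong to the same \emph{level-$j$ cell} if their values of $\pi_i$ agree for all $i\ge j$.

\emph{Few edges are cut.} Fix $v,v'\in V$. For a point $z$, let $a_z\le b_z$ be the two distances from $W_z$ to $W_v$ and $W_{v'}$. Suppose $\pi_j(v)\ne\pi_j(v')$, and let $z$ be the earlier of the two. Then $a_z\le\rho_j<b_z$, and $z$ precedes every other $z'$ with $a_{z'}\le a_z$. If $z\in V$ has the $k$th smallest value of $a_z$, the second event has probability at most $1/k$, and it is independent of $\tau$. Moreover,
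\[
\E\sum_j\rho_j1\{a_z\le\rho_j<b_z\}=\frac{b_z-a_z}{\log2}\le\frac{\|W_v-W_{v'}\|_2}{\log 2}.
\]
Summing over $z\in V\cup\{o\}$ gives
\[
\E\sum_j\rho_j1\{\pi_j(v)\ne\pi_j(v')\}\le\tfrac32(2+\log n)\|W_v-W_{v'}\|_2 .
\]
A disagreement at level $i$ separates $v$ and $v'$ at the levels $j\le i$, and $\sum_{j\le i}\rho_j=2\rho_i$. Each separated edge lies in the boundary of two cells. Therefore
\begin{equation}\label{eq:cut}
\E\sum_j\rho_j\sum_{B\text{ at level }j}w(\partial B)\le6(2+\log n)T=\alpha T/3 .
\end{equation}

\emph{Chaining.} We have $W_v=\sum_j(W_{\pi_j(v)}-W_{\pi_{j+1}(v)})$. The $j$th term has norm at most $3\rho_j$ and is constant on level-$j$ cells. It vanishes on the cell $\{v:\|W_v\|_2\le\rho_j\}$. Call the other cells active, and let $n_j=|\{v:\|W_v\|_2>\rho_j\}|$ be their total size. Take coordinate $v$ of row $W_v$, sum over $v$, and apply Cauchy--Schwarz in each cell:
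\[
\tr W\le3\sum_j\rho_j\sum_{B\text{ active at level }j}\sqrt{|B|}.
\]
By \eqref{eq:cut}, cells with $w(\partial B)>\alpha\sqrt{|B|}$ contribute at most $T$ in expectation. Each level has at most $N=N(w/\alpha)$ other cells, and these contribute at most $3\sqrt N\sum_j\rho_j\sqrt{n_j}$ in all.

In this last sum, levels with $\rho_j\ge\sqrt H$ have $n_j=0$, and levels with $\rho_j\le\sqrt{H/n}$ contribute at most $2\sqrt H$. At most $1+\frac12\log_2n$ levels remain, and $\sum_j\rho_j^2n_j\le\frac43H$. So the sum is at most $C\sqrt{H\log n}$. Now \eqref{eq:trace} gives $H+T\le T+C\sqrt{NH\log n}$, as required.
\end{proof}

\subsection{The graph fused lasso}

For a fixed flow $u$, the minimum of $\|\sigma I-M\|_F^2$ under \eqref{eq:feas} is $\sigma^2H(w)$, with $w_e=(\lambda-|u_e|)/(\kappa\sigma)$. For these capacities $N(2w)=N_{\kappa/2}(u)$ and $N(w/\alpha)=N_{\alpha\kappa}(u)$. Lemma \ref{lem:loose} therefore gives
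\[
\tfrac14\Phi_{\kappa/2}\le P_\kappa\le C\log n\cdot\Phi_{\alpha\kappa},\qquad
\tfrac14\Phi^*_{\kappa/2}\le Q^*_\kappa\le C\log n\cdot\Phi^*_{\alpha\kappa}.
\]
Since $H\ge1$, both $P_\kappa$ and $Q^*_\kappa$ are at least $\sigma^2$, which absorbs the additive terms in Theorem \ref{thm:general}. Also $m\le n^2$, so $L\le C\sqrt{\log n}$. Finally, scaling the flow shows that $\Phi^*_{a\kappa}(a\lambda)\le a^2\Phi^*_\kappa(\lambda)$ for $a\ge1$. Together these facts prove our main result.

\begin{theorem}\label{thm:graph}
Assume \eqref{eq:model} and \eqref{eq:noise}. There is a constant $C$, depending only on $K$, such that the following holds with $\kappa_-=1/(C\sqrt{\log n})$ and $\kappa_+=C\log^{3/2}n$. For every connected graph $G$, every $\theta_0$ and every $\lambda$, the fused lasso \eqref{eq:fl} satisfies
\begin{align*}
C^{-1}\Phi^*_{\kappa_-}&\le\Risk^*\le C\log n\cdot\Phi^*_{\kappa_+},\\
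C^{-1}\Phi_{\kappa_-}&\le\sigma^2\df\le C\log n\cdot\Phi_{\kappa_+}.
\end{align*}
Under optimal tuning, for another such constant $C'$,
\begin{equation}\label{eq:graphtuned}
\frac1{C'\log n}\,\inf_\lambda\Phi_1^*\ \le\ \inf_\lambda\Risk^*\ \le\ C'\log^4n\cdot\inf_\lambda\Phi_1^* .
\end{equation}
\end{theorem}

\begin{example}
Let $\|\nabla\theta_0\|_1\le t$ and take $u=0$. By \eqref{eq:F} and $0\in\cC$, we have $\|\btheta-\theta_0\|_2^2\le\|\theta_0\|_2^2-\|\btheta\|_2^2\le2\lambda t$. A loose set other than $V$ has a boundary edge, so it has at least $(\lambda/\kappa\sigma)^2$ nodes. By \eqref{eq:cp}, the risk is at most $\lambda t+\sigma^2+n\sigma^4/\lambda^2$, up to logarithms. Optimizing $\lambda$ recovers the rate $t^{2/3}n^{-2/3}$ of \cite{dfs}, again up to logarithms.
\end{example}

\section{Analysis for piecewise constant signals}\label{sec:pc}

\subsection{The conjecture}

By \eqref{eq:graphtuned}, a pattern of jumps admits a given rate, up to logarithms, if and only if for some $\lambda$ there is a flow with small enough divergence and few enough loose sets. The following computation uses both directions. Its proof is in Appendix \ref{app:grid}.

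\begin{theorem}\label{thm:grid}
Let $G$ be the grid $\{1,\dots,\ell\}^d$, with $d\ge2$ and $\ell\ge4$ even, and let $\theta_0(x)=1\{x_1>\ell/2\}$. Up to constants depending on $d$,
\[
\inf_\lambda\Phi_1^*\asymp\begin{cases}\sigma^2n^{1/4}&d=2,\\ \sigma^2n^{1-2/d}&d\ge3.\end{cases}
\]
Hence $\inf_\lambda\Risk^*/n$ is $\sigma^2n^{-3/4}$ for $d=2$ and $\sigma^2n^{-2/d}$ for $d\ge3$, up to logarithmic factors.
\end{theorem}

Here there are two pieces of size $n/2$, so \eqref{eq:conj} predicts the rate $\mathrm{polylog}(n)/n$. Under Gaussian noise, $\|\htheta-\theta_0\|_2$ is a $\sigma$-Lipschitz function of $Z$, so it lies within $O_\P(\sigma)$ of the square root of the risk. Thus no choice of $\lambda$ gives \eqref{eq:conj} uniformly in the height of the jump.

\subsection{Signals with bounded differences}

A bound of the conjectured form does hold on every graph, if we count jumps and change the notion of piece size. Let $J$ be the set of jump edges of $\theta_0$, and define
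\[
\cB=\min\big\{\|\nabla^\top\phi\|_2^2:\ \|\phi\|_\infty\le1,\ \phi_J=\sign(\nabla\theta_0)_J\big\}.
\]
This is small when one unit of flow from each jump edge can spread widely inside the adjacent pieces. The next result is proved directly from \eqref{eq:oh} in Appendix \ref{app:bd}.

\begin{theorem}\label{thm:bd}
Assume \eqref{eq:model} and \eqref{eq:noise}. If $G$ is connected, $|J|=s\ge1$ and $\lambda\ge C\sigma\sqrt{n\log n/s}$, then
\[
\lambda^2\cB\le\Risk^*\le2\lambda^2\cB+C\sigma^2s\log^2n .
\]
\end{theorem}

At the smallest allowed $\lambda$, the MSE is at most a constant times
\[
\frac{\sigma^2s}n\Big(\log^2n+\frac{n\log n}{W}\Big),\qquad W=s^2/\cB .
\]
This is the form of \eqref{eq:conj}, apart from one logarithm.

\section{Analysis for the lasso}\label{sec:lasso}

Now let $D=I$, and let $X$ be any design with columns $x_1,\dots,x_p$. For $T\subseteq\{1,\dots,p\}$, let $d_j(T)$ be the distance from $x_j$ to the span of $\{x_i:i\in T\}$. Consider pairs $(r,T)$ with
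\[
|x_j^\top r|+\kappa\sigma\,d_j(T)\le\lambda\qquad\text{for all }j .
\]
Let $\Lambda_\kappa$ be the minimum of $\|\theta_0-r\|_2^2-\|\btheta\|_2^2+\sigma^2|T|$ over such pairs. Let $\Lambda_\kappa^*$ be the minimum of $\|r\|_2^2+\sigma^2|T|$ over those that also satisfy $x_j^\top r=\lambda\,\sign(\beta_{0,j})$ on the support of $\beta_0$.

For fixed $T$, the least value of $\|r\|_2^2/\lambda^2$ in the second problem is dual to a signed, weighted compatibility constant. So $\Lambda^*_\kappa$ is a bound of the type proved in \cite{dhl,ov}, optimized over $T$. The following theorem, proved in Appendix \ref{app:lasso}, supplies the converse.

\begin{theorem}\label{thm:lasso}
In the setting of Theorem \ref{thm:general} with $D=I$, for an absolute constant $C$ and every design,
\begin{align*}
\frac{\Lambda^*_{1/(4L)}}{C\log(2p)}-\frac{\sigma^2}{n^2}&\le\Risk^*\le\Lambda^*_L+\frac{\sigma^2}{n^2},\\
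\frac{\Lambda_{1/(4L)}}{C\log(2p)}-\frac{\sigma^2}{n^2}&\le\sigma^2\df\le2\Lambda_{2L}+\frac{2\sigma^2}{n^2}.
\end{align*}
\end{theorem}

\section{Discussion}\label{sec:disc}

In each problem above, a dual vector pays for the bias, and the slack that it leaves must absorb the noise. Table \ref{tab} lists the price of the noise that is not absorbed.

\begin{table}[h]\centering
\begin{tabular}{|l|l|c|}\hline
Estimator&Price of the noise&Theorem\\\hline
Generalized lasso&$\|\sigma I-M\|_F^2$&\ref{thm:general}\\
Graph fused lasso&$\sigma^2\times$ number of disjoint loose sets&\ref{thm:graph}\\
Lasso&$\sigma^2\times$ number of columns projected out&\ref{thm:lasso}\\\hline
\end{tabular}
\caption{\small\it The variance term in each two-sided bound.}\label{tab}
\end{table}

\subsection{Weighted graphs}

For the penalty $\lambda\sum_e\gamma_e|(\nabla\theta)_e|$ with $\gamma_e>0$, take $D=\mathrm{diag}(\gamma)\nabla$. Lemma \ref{lem:loose} allows arbitrary capacities, so Theorem \ref{thm:graph} holds with $\lambda$ replaced by $\lambda\gamma_e$ on edge $e$.

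\subsection{Compressed sensing}

Let $X=I$, $\sigma=1$ and $D\theta_0\ne0$, and let $Z$ be Gaussian. Write $\cC_0=\lambda\mathcal S$, where $\mathcal S$ is the subdifferential of $\|D\cdot\|_1$ at $\theta_0$. The number of Gaussian measurements at which minimizing $\|D\theta\|_1$ begins to recover $\theta_0$ is located by the statistical dimension $\delta=\E\,\dist^2(Z,\bigcup_{t\ge0}t\mathcal S)$ \cite{almt}. Upper bounds for general $D$ are given in \cite{gkm}. We claim that
\[
\delta\le\inf_\lambda\Risk^*\le C(1+\delta).
\]
Then \eqref{eq:tuned} determines $1+\delta$ up to logarithmic factors for every $D$, and \eqref{eq:graphtuned} does so for every graph.

The first inequality follows from \eqref{eq:oh}. For the second, let $z_0\ne0$ be the point of $\mathcal S$ of least norm, and let $tz$, with $z\in\mathcal S$, be the point of the cone nearest to $Z$. Since $\langle z,z_0\rangle\ge\|z_0\|_2^2$,
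\[
t\|z_0\|_2\le|\langle Z,z_0\rangle|/\|z_0\|_2+\|Z-tz\|_2 .
\]
By Markov's inequality, with probability at least $1/2$ the two terms are at most $2$ and $2\sqrt\delta$. On that event, with $\lambda=(2+2\sqrt\delta)/\|z_0\|_2$, the point $tz+(\lambda-t)z_0$ lies in $\lambda\mathcal S$ and within $2+4\sqrt\delta$ of $Z$. The function $\dist(Z,\lambda\mathcal S)$ is 1-Lipschitz, so its variance is at most one, and the claim follows.

\subsection{Open questions}

We have not found the best powers of the logarithm in Theorem \ref{thm:graph}. Also, at a fixed signal with small jumps, \eqref{eq:cp} determines the risk only when it is at least of order $\sigma^2\df$, as happens when the squared bias $\|\btheta-\theta_0\|_2^2$ is a large enough multiple of $\sigma^2\df$. In the remaining case we give only an upper bound on the risk.

\appendix
\section{Proofs}

\subsection{Proof of Theorem \ref{thm:grid}}\label{app:grid}

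By scaling we may take $\sigma=1$. ``Loose'' means 1-loose. Orient the edges in direction 1 toward larger $x_1$, and call the sets $\{x_1=i\}$ layers. For a flow $u$ as in \eqref{eq:phistar}, write $z=\nabla^\top u$, so that $z(B)=\langle u,\nabla1_B\rangle$.

\smallskip\noindent\textbf{Lower bounds.}
The sum of $z$ over the upper half is $\lambda\ell^{d-1}$, so $\|z\|_2^2\ge2\lambda^2\ell^{d-2}$. If $\lambda\le1/(2d)$, all $n$ singletons are loose. Thus $\Phi_1^*\ge\ell^{d-2}/(2d^2)$ for every $\lambda$, which suffices for $d\ge3$.

For $d=2$, let $k=\lceil64\lambda^2\rceil$, and take $\lfloor\ell/k\rfloor$ disjoint intervals of $k$ nodes in the layer $x_1=\ell/2+1$. The boundary of such an interval $B$ consists of $k$ jump edges, $k$ edges to the next layer, and at most two side edges. The jump edges have no slack, and each contributes $\lambda$ to $z(B)$. So the edges to the next layer have total slack at most $z(B)+2\lambda$, and $\partial B$ has total slack at most $z(B)+4\lambda\le z(B)+\sqrt k/2$.

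Hence either $B$ is loose, or $z(B)>\sqrt k/2$ and so $\sum_{v\in B}z_v^2>1/4$. It follows that $\|z\|_2^2+N_1(u)\ge\frac14\lfloor\ell/k\rfloor$. The same sum is at least $1$ and at least $2\lambda^2\ge(k-1)/32$. It is therefore at least $c\max\{k,\ell/k\}\ge c\sqrt\ell$.

\smallskip\noindent\textbf{Upper bound for $d\ge3$.}
On the direction-1 edges that are $t$ steps from the jump, $0\le t<\ell/2$, put $u_e=\lambda(1-2t/\ell)$. Put $u_e=0$ on all edges inside layers. Then $|z_v|=2\lambda/\ell$ for all $v$, so $\|z\|_2^2=4\lambda^2\ell^{d-2}$.

The grid isoperimetric inequality \cite{bl} says that a set $A$ filling at most half of a layer has at least $c_d|A|^{(d-2)/(d-1)}\ge c_d\sqrt{|A|}$ boundary edges inside that layer. Take $\lambda=2/c_d$. A set $B$ that fills at most half of every layer then has slack at least $2\sqrt{|B|}$ on its boundary. So every loose set fills more than half of some layer, and $N_1(u)\le\ell\le\ell^{d-2}$.

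\smallskip\noindent\textbf{Upper bound for $d=2$.}
Take $\lambda=\ell^{1/4}$ and the same flow, except that $u_e=(\lambda-1/\lambda)(1-2t/\ell)$ for $t\ge1$. Then $|z_v|\le2\lambda/\ell+1/\lambda$ on the two layers next to the jump, and $|z_v|\le2\lambda/\ell$ elsewhere. So $\|z\|_2^2\le12\sqrt\ell$.

We show that no nonempty $B$ with $|B|<\ell^{3/2}/4$ is loose, which gives $N_1(u)\le4\sqrt\ell$. Slack adds over the two halves and the square root is subadditive, so we may assume that $B$ lies in one half. That half has $\ell/2$ layers and $\ell$ columns. A layer that $B$ meets but does not contain contributes slack at least $\lambda$, and such a column contributes at least $1/\lambda$. There are three cases.
\begin{itemize}
\item If $B$ contains a layer, it meets all columns and contains at most half of them. The slack is at least $\ell/(2\lambda)>\sqrt{|B|}$.
\item If $B$ contains a column, it meets all layers and contains at most half of them. The slack is at least $\lambda\ell/4>\sqrt{|B|}$.
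\item Otherwise, if $B$ meets $a$ layers and $b$ columns, the slack is at least $\lambda a+b/\lambda\ge2\sqrt{ab}\ge2\sqrt{|B|}$.\qed
\end{itemize}

\subsection{Proof of Theorem \ref{thm:bd}}\label{app:bd}

The lower bound is Jensen's inequality applied to \eqref{eq:oh}. For the upper bound, let $\phi$ attain $\cB$ and put $z=\nabla^\top\phi$. Then $\dist(\sigma Z,\cC_0)\le\lambda\|z\|_2+\Delta$, where
\[
\Delta=\dist(\sigma Z,\cC_0-\lambda z)=\max_{\|x\|_2\le1}\big\{\sigma\langle Z,x\rangle-\lambda f(x)\big\},\qquad
f(x)=\sum_{e\notin J}\big(|(\nabla x)_e|-\phi_e(\nabla x)_e\big)\ge0 .
\]
It suffices to show that $\E\Delta^2\le C\sigma^2s\log^2n$.

If $e\notin J$ and $(\nabla z)_e\ne0$, optimality forces $\phi_e=-\sign(\nabla z)_e$. So the edges outside $J$ contribute nonpositive terms to $\|z\|_1=\langle\phi,\nabla\,\sign(z)\rangle$, and $\|z\|_1\le2s$. For any $S\subseteq V$ it follows that
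\[
\Big|\sum_{e\notin J}\phi_e(\nabla1_S)_e\Big|\le|z(S)|+s\le3s,\qquad\text{and so}\qquad f(\pm1_S)\ge|\partial S|-4s .
\]

Since $G$ is connected, at most $2m^k$ sets have $|\partial S|=k$. By a union bound, with probability at least $1-n^{-4}$,
\[
|Z(S)|\le C_1\sqrt{|S|(1+|\partial S|)\log n}\qquad\text{for all }S,
\]
where $C_1$ depends only on $K$. Work on this event, and suppose that $\lambda\ge C_1\sigma\sqrt{n\log n/s}$. If $|\partial S|\ge8s$, then $\sigma|Z(S)|\le\lambda|\partial S|/2\le\lambda f(\pm1_S)$. So for every $S$,
\[
\sigma|Z(S)|-\lambda f(\pm1_S)\le3C_1\sigma\sqrt{s|S|\log n}.
\]

Write $x=\int_0^\infty(1_{\{x>t\}}-1_{\{x<-t\}})\,dt$. By the coarea formula, $f(x)$ is the integral of $f(1_{\{x>t\}})+f(-1_{\{x<-t\}})$. If $x_{(1)}\ge x_{(2)}\ge\cdots$ are the sorted values of $|x|$, then
\[
\int_0^\infty|\{|x|>t\}|^{1/2}dt=\sum_kx_{(k)}\big(\sqrt k-\sqrt{k-1}\big)\le\|x\|_2\sqrt{1+\log n}.
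\]
Hence $\Delta\le C\sigma\sqrt s\log n$ on the event. Off the event we use $\Delta\le\sigma\|Z\|_2$, which contributes at most $C\sigma^2$ to $\E\Delta^2$ by Cauchy--Schwarz.\qed

\subsection{Proof of Theorem \ref{thm:lasso}}\label{app:lasso}

Given $(r,T)$, let $\Pi$ be the projection onto the span of the columns in $T$, and take $M=\sigma(I-\Pi)$ and $U=X^\top M$. Then $\|U_j\|_2=\sigma d_j(T)$ and $\|\sigma I-M\|_F^2\le\sigma^2|T|$. So $P_\kappa\le\Lambda_\kappa$ and $Q^*_\kappa\le\Lambda^*_\kappa$.

Conversely, let $(r,M,u,U)$ satisfy \eqref{eq:feas}. Let $S$ be the span of the left singular vectors of $M$ with singular value below $\sigma/2$, and let $k=\dim S$. Each of these vectors $v$ has $\|v^\top(\sigma I-M)\|_2\ge\sigma/2$, so $k\le4\|\sigma I-M\|_F^2/\sigma^2$. Also
\[
\delta_j:=\dist(x_j,S)\le2\|x_j^\top M\|_2/\sigma=2\|U_j\|_2/\sigma .
\]

We use the following result of Guruswami and Sinop \cite{gs}. Any matrix $A$ has at most $2k$ columns whose span, with projection $\Pi$, satisfies $\|A-\Pi A\|_F^2\le2\|A-A_k\|_F^2$, where $A_k$ is a best rank-$k$ approximation.

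The columns with $\delta_j=0$ are spanned by at most $k$ of them; put these in $T$. Rescale every other column to $x_j/\delta_j$. Any $q$ rescaled columns form a matrix with $\|A-A_k\|_F^2\le q$. So adding at most $2k$ of them to $T$ brings at least half of the $q$ within distance $2$ of the span. Repeat with the remaining columns, for at most $1+\log_2p$ rounds.

We obtain $|T|\le Ck\log(2p)$ and $\sigma d_j(T)\le2\sigma\delta_j\le4\|U_j\|_2$ for all $j$. Thus $(r,T)$ is feasible with parameter $\kappa/4$. This gives $\Lambda_{\kappa/4}\le C\log(2p)P_\kappa$ and $\Lambda^*_{\kappa/4}\le C\log(2p)Q^*_\kappa$, and Theorem \ref{thm:general} completes the proof.\qed

\end{document}
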